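\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{I_\alpha^\theta}

\begin{document}

\title[Sharp estimates for a bilinear fractional integral]{Sharp and maximal estimates for the bilinear fractional integral of Euler-Riesz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear fractional integrals, mixed norms, Lorentz spaces, Euler-Riesz equations}
\subjclass[2020]{42B20, 42B25, 46E30, 35Q35}

\begin{abstract}
We show that the uniform estimate of Alves, Grafakos and Tzavaras for the bilinear fractional integrals $\I$ remains true with an $L^s$ norm in $\theta$, or a supremum, inside the spatial norm, and we find the exact range of exponents. The critical value of $s$ is admissible precisely in dimensions $d\ge2$. We also characterize the Lorentz estimates for $\I$ and determine the order of the operator norm as a function of $\theta$. In particular, the target in the weak-type endpoint estimate of Kenig and Stein improves to $L^{d/(2d-\alpha),1}$. As an application, we obtain the exact range of Lebesgue bounds for the stress tensor of Euler-Riesz systems.
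\end{abstract}

\maketitle

\section{Introduction}

A compressible fluid in $\R^d$ with density $\rho$ and velocity $u$, whose particles repel each other through the kernel $K_\alpha(x)=\frac1{d-\alpha}|x|^{\alpha-d}$ with $0<\alpha<d$, obeys the Euler-Riesz system
\[
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma+\rho\nabla K_\alpha*\rho=0,
\end{cases}
\]
where $\gamma>1$. In order to apply compensated integrability, Alves, Grafakos and Tzavaras \cite{AGT} wrote the last term as the divergence of the tensor $S_\alpha(\rho)=\frac12J_\alpha(\rho,\rho)$, where
\[
J_\alpha(f,g)(x)=\int_0^1\int_{\R^d}f(x+(\theta-1)y)\,g(x+\theta y)\,|y|^{\alpha-d-2}\,y\otimes y\,\rd y\,\rd\theta .
\]
This tensor is controlled by the operators
\[
\I(f,g)(x)=\int_{\R^d}f(x+(\theta-1)y)\,g(x+\theta y)\,|y|^{\alpha-d}\,\rd y,\qquad 0\le\theta\le1.
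\]
Throughout, $f$ and $g$ are nonnegative Borel functions, and $r$ is the exponent dictated by scaling,
\begin{equation}\label{scaling}
\frac1r=\frac1p+\frac1q-\frac\alpha d,\qquad 0<r<\infty.
\end{equation}
The main theorem of \cite{AGT} states that
\begin{equation}\label{AGT}
\sup_{0\le\theta\le1}\|\I(f,g)\|_{L^r}\le C\,\|f\|_{L^p}\|g\|_{L^q}\qquad\text{if } 1<p,q<\frac d\alpha .
\end{equation}

The square of exponents in \eqref{AGT} cannot be enlarged, but the estimate can be strengthened in two ways. First, \eqref{AGT} treats one value of $\theta$ at a time. We determine exactly when the supremum, or more generally an $L^s$ norm in $\theta$, may be placed inside the $L^r$ norm; see Theorem \ref{mixed}. Second, \eqref{AGT} gives no information on the boundary of the square or outside it. We find the norm of $\I$ there, up to factors independent of $\theta$ and on the scale of Lorentz spaces; see Theorem \ref{lorentz}. Both proofs use a two-sided estimate for an arbitrary distribution of the parameter, which also yields the exact range for $J_\alpha$.

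Section \ref{s:results} contains the statements and a comparison with earlier work. The two-sided estimate is proved in Section \ref{s:HA}. Section \ref{s:critical} treats the critical exponent and completes the proof of Theorem \ref{mixed}. Theorem \ref{lorentz} is proved in Section \ref{s:lorentz}.

\section{Description of results}\label{s:results}

Up to a constant, $I_\alpha^{1/2}$ is the bilinear fractional integral introduced by Grafakos \cite{G}. Kenig and Stein \cite{KS} and Grafakos and Kalton \cite{GK} found its Lebesgue bounds, and \cite{KS} contains the endpoint estimate $L^1\times L^1\to L^{d/(2d-\alpha),\infty}$. For Lorentz estimates with fixed coefficients we refer to \cite{CG,ACG}. In particular, \cite{CG} identifies optimal secondary indices for Lebesgue inputs, away from $L^1\times L^1$, for the analogous Bessel potential.

The work closest to ours is that of Alves and Grafakos \cite{AG}. They proved uniform weak-type bounds on the edges $p=1$ and $q=1$ of the square, and uniform bounds $L^{p,1}\times L^{q,1}\to L^{r,\infty}$ on the other two edges. Outside the square they obtained strong bounds for $\theta$ away from $0$ and $1$.

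We write $X\lesssim Y$ if $X\le CY$, with $C$ depending only on $d$, $\alpha$ and the exponents involved, and $X\approx Y$ if $X\lesssim Y\lesssim X$. We put $x_\pm=\max\{\pm x,0\}$.

\subsection{Main results}
Given a Borel probability measure $\mu$ on $[0,1]$ and $1\le s\le\infty$, let $\mathcal N(\mu)\le\infty$ be the best constant in
\begin{equation}\label{defN}
\Big\|\,\|\I(f,g)(x)\|_{L^s(\rd\mu(\theta))}\Big\|_{L^r(\rd x)}\le\mathcal N(\mu)\,\|f\|_{L^p}\|g\|_{L^q}.
\end{equation}

\begin{theorem}\label{mixed}
Let $1<p,q<\infty$ satisfy \eqref{scaling}, and let $1\le s\le\infty$. Then $\sup_\mu\mathcal N(\mu)<\infty$ if and only if $p,q<d/\alpha$ and
\begin{equation}\label{range}
\frac1p+\frac1q\le1+\frac1s\quad\text{when }d\ge2,\qquad\quad
\frac1p+\frac1q<1+\frac1s\quad\text{when }d=1.
\end{equation}
For $p,q<d/\alpha$, condition \eqref{range} is already necessary when $\mu$ is Lebesgue measure.
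\end{theorem}

Dirac masses give \eqref{AGT}. In the other direction, \eqref{AGT} and Minkowski's inequality give \eqref{defN} only for $s\le r$, whereas \eqref{range} allows some $s>r$ at every point of the square.

Taking $s=\infty$ and Lebesgue measure, we find that the maximal estimate
\[
\Big\|\sup_{0\le\theta\le1}\I(f,g)\Big\|_{L^r}\lesssim\|f\|_{L^p}\|g\|_{L^q}
\]
holds exactly when $p,q<d/\alpha$ and $1/p+1/q\le1$, with strict inequality if $d=1$. To pass from the essential supremum to the supremum, replace $f$ and $g$ by lower semicontinuous majorants of almost the same norms. By Fatou's lemma $\I(f,g)(x)$ is then lower semicontinuous in $\theta$, so the two suprema agree.

The second result concerns a single value of $\theta$. In view of the symmetry
\begin{equation}\label{sym}
\I(f,g)=I_\alpha^{1-\theta}(g,f),
\end{equation}
it is enough to describe the norm for $\theta\le1/2$.

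\begin{theorem}\label{lorentz}
Let $1\le p,q<\infty$ satisfy \eqref{scaling}. Let $0<a,b,c\le\infty$, with $a=1$ if $p=1$ and $b=1$ if $q=1$. For $0<\theta<1$, the operator $\I$ maps $L^{p,a}\times L^{q,b}$ to $L^{r,c}$ if and only if
\begin{equation}\label{indices}
\frac1c\le\frac1a+\frac1b,\qquad c\ge b\ \text{ if }p=1,\qquad c\ge a\ \text{ if }q=1.
\end{equation}
In that case, for $0<\theta\le1/2$,
\begin{equation}\label{rate}
\|\I\|_{L^{p,a}\times L^{q,b}\to L^{r,c}}\approx
\begin{cases}
1,&p<d/\alpha,\\[1mm]
\big(\log\frac1\theta\big)^{(1-\frac1a)_++(\frac1c-\frac1b)_+},&p=d/\alpha,\\[1mm]
\theta^{\frac dp-\alpha},&p>d/\alpha.
\end{cases}
\end{equation}
\end{theorem}

For Lebesgue spaces the power of the logarithm is $1-\alpha/d$. The theorem also identifies all the bounds of this form that are uniform in $\theta$. Among them are
\[
L^1\times L^1\to L^{\frac d{2d-\alpha},1},\qquad
L^p\times L^{\frac d\alpha,1}\to L^p\ \ \big(1\le p<\tfrac d\alpha\big),\qquad
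L^{\frac d\alpha,1}\times L^{\frac d\alpha,1}\to L^{\frac d\alpha,1},
\]
whose counterparts in \cite{AG} have weak-type targets. The first improves on \cite{KS} even for $\theta=1/2$, and its secondary index is optimal. When $p\ne d/\alpha$ and $(p,q)\neq(1,1)$, the upper bounds in \eqref{rate} can also be extracted from the estimates of \cite{AG} by interpolation.

\subsection{Connections with Hardy's inequality}
For an individual measure, $\mathcal N(\mu)$ is governed by a one-dimensional inequality of Hardy type. Set $\beta=\alpha-d/p$ and
\begin{equation}\label{defH}
H_{p,s}(\mu)=\sup\bigg\{\Big\|\sum_{n\ge0,\ 2^n\theta\le1}2^{n\beta}\xi_n\Big\|_{L^s(\rd\mu(\theta))}:\ \xi_n\ge0,\ \|\xi\|_{\ell^p}\le1\bigg\}.
\end{equation}
Note that $H_{p,s}(\mu)\ge1$. Let $\tilde\mu$ be the image of $\mu$ under $\theta\mapsto1-\theta$.

\begin{theorem}\label{hardy}
Let $1<p,q<\infty$ satisfy \eqref{scaling}, let $1\le s\le\infty$, and assume that $1/p+1/q<1+1/s$. Then, with constants independent of $\mu$,
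\[
\mathcal N(\mu)\approx H_{p,s}(\mu)+H_{q,s}(\tilde\mu).
\]
\end{theorem}

The value $s=1$ is always allowed, and by duality
\begin{equation}\label{H1}
H_{p,1}(\mu)=\Big\|\big(2^{n\beta}\mu([0,2^{-n}])\big)_{n\ge0}\Big\|_{\ell^{p'}}.
\end{equation}
On the line $1/p+1/q=1+1/s$ we treat only the exponents $p,q<d/\alpha$ of Theorem \ref{mixed}.

\subsection{The tensorial operator}
In \cite{AGT}, $J_\alpha$ is shown to be bounded when $1<p,q<d/\alpha$ and $r\ge1$. Its true range is larger.

\begin{proposition}
Let $1<p,q<\infty$ satisfy \eqref{scaling}. Then $J_\alpha$ maps $L^p\times L^q$ to $L^r$ if and only if $\min\{1/p,1/q\}>(\alpha-1)/d$.
\end{proposition}

\begin{proof}
The matrix $J_\alpha(f,g)$ is positive semi-definite, so its norm is comparable to its trace $\int_0^1\I(f,g)\,\rd\theta$. Apply Theorem \ref{hardy} with $s=1$ and Lebesgue measure, for which \eqref{H1} is finite exactly when $\beta<1$.
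\end{proof}

For the Euler-Poisson system in $\R^3$, where $\alpha=2$, this extends the estimate $\|S_2(\rho)\|_{L^r}\lesssim\|\rho\|_{L^p}^2$ from $6/5\le p<3/2$ to $1<p<3$.

\section{Bilinear analysis in mixed norms}\label{s:HA}

In this section we prove Theorem \ref{hardy}. We write $M$ for the Hardy-Littlewood maximal operator and $h^*$ for the decreasing rearrangement of $h$. Recall that $\|h\|_{L^{r,c}}\approx\|(2^{m/r}h^*(2^m))_{m\in\Z}\|_{\ell^c}$. The letters $z$ and $w$ stand for
\[
z=x+(\theta-1)y,\qquad w=x+\theta y .
\]
The map $(x,y)\mapsto(z,w)$ preserves measure, and $x=\theta z+(1-\theta)w$, $y=w-z$. For $0<t<\infty$ we set
\[
\langle h\rangle_{t,R}(x)=\Big(\frac1{|B(x,R)|}\int_{B(x,R)}h^t\Big)^{1/t}\quad(R>0),\qquad\langle h\rangle_{t,0}=h.
\]

\subsection{An auxiliary operator}
For $j\in\Z$ let
\[
A_j^\theta(f,g)(x)=2^{-jd}\int_{2^{j-1}<|y|\le2^j}f(x+(\theta-1)y)\,g(x+\theta y)\,\rd y,
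\]
so that $\I(f,g)\approx\sum_j2^{j\alpha}A_j^\theta(f,g)$. Let $U_j(x)=\{z:2^{j-3}\le|z-x|\le2^{j+1}\}$.

\begin{lemma}\label{young}
Let $1<p_0,q_0<\infty$, $1/t=1/p_0+1/q_0-1\ge0$ and $0\le\theta\le1/2$. Put
\[
F_j(x)=2^{-jd/p_0}\|f\|_{L^{p_0}(U_j(x))},\qquad G_j^\theta=\langle g\rangle_{q_0,\theta2^{j+1}}.
\]
If $t<\infty$, then $\langle A_j^\theta(f,g)\rangle_{t,\theta2^{j-2}}\lesssim F_jG_j^\theta$. If $t=\infty$, then $A_j^\theta(f,g)\lesssim F_jG_j^\theta$.
\end{lemma}

\begin{proof}
If $t=\infty$ or $\theta=0$, this is H\"older's inequality in $y$. Otherwise, fix $x$. The values of $A_j^\theta(f,g)$ on $B(x,\theta2^{j-2})$ involve $f$ only on $U_j(x)$ and $g$ only on $B(x,\theta2^{j+1})$, so we may assume that $f$ and $g$ vanish elsewhere. With $D_\lambda f=\lambda^{-d}f(\cdot/\lambda)$, a change of variables gives $A_j^\theta(f,g)\le2^{-jd}D_\theta f*D_{1-\theta}g$. By Young's inequality,
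\[
\|A_j^\theta(f,g)\|_{L^t}\lesssim2^{-jd}\,\theta^{-d/p_0'}\,2^{jd/p_0}F_j(x)\,(\theta2^j)^{d/q_0}G_j^\theta(x)=(\theta2^j)^{d/t}F_j(x)G_j^\theta(x).\qedhere
\]
\end{proof}

\subsection{Passing to local averages}
The next lemma is a mixed-norm form of a device from \cite{GK2}; an averaging argument of this kind is applied to bilinear fractional integrals in \cite{HS}. We use Bagby's extension \cite{B} of the Fefferman-Stein inequality: for $1<t_1,t_2,t_3<\infty$, the operator $M$, acting in $x$, is bounded on $L^{t_1}(\R^d;L^{t_2}(\mu;\ell^{t_3}))$, with a bound independent of $\mu$. This also follows from Muckenhoupt's theorem by two applications of Rubio de Francia extrapolation.

\begin{lemma}\label{average}
Let $0<r<\infty$, $1\le s<\infty$ and $\max\{r,s\}<t<\infty$, and let $\mu$ be a finite measure. For measurable families of functions $h_j^\theta\ge0$ and radii $R_j^\theta\ge0$, with $j$ in a countable set,
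\[
\bigg\|\,\Big\|\sum_jh_j^\theta\Big\|_{L^s(\mu)}\bigg\|_{L^r}\lesssim\bigg\|\,\Big\|\sum_j\langle h_j^\theta\rangle_{t,R_j^\theta}\Big\|_{L^s(\mu)}\bigg\|_{L^r}.
\]
\end{lemma}

\begin{proof}
Fix $0<\eps<\min\{1,r\}$ and let $\kappa=(t/\eps)'$. The left-hand side, raised to the power $\eps$, is the norm of $h^\eps$ in $X=L^{r/\eps}(\R^d;L^{s/\eps}(\mu;\ell^{1/\eps}))$. Let $\varphi=(\varphi_j^\theta)\ge0$ have norm one in the space $X'$ with the conjugate exponents. For fixed $j$ and $\theta$, which we omit, Fubini's theorem and H\"older's inequality give
\[
\int_{\R^d}h^\eps\varphi\,\rd x=\int_{\R^d}\langle h^\eps\varphi\rangle_{1,R}\,\rd x\le\int_{\R^d}\langle h\rangle_{t,R}^\eps\,(M\varphi^\kappa)^{1/\kappa}\,\rd x.
\]
All three exponents of $X'$ exceed $\kappa$, so $\|(M\varphi^\kappa)^{1/\kappa}\|_{X'}\lesssim1$. It remains to sum in $j$, integrate in $\theta$, apply H\"older's inequality, and take the supremum over $\varphi$.
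\end{proof}

\subsection{Test functions}
For finitely supported nonnegative sequences $\xi$ and $\eta$, let
\[
f_\xi=\sum_{i\in\Z}\xi_i\,2^{-id/p}\chi_{B(0,2^{i+1})},\qquad g_\eta=\sum_{l\in\Z}\eta_l\,2^{-ld/q}\chi_{B(0,2^{l+1})}.
\]
On $\{2^i\le|x|<2^{i+1}\}$, the radially decreasing function $f_\xi$ equals $2^{-id/p}\sum_{n\ge0}2^{-nd/p}\xi_{i+n}$. Hence $\|f_\xi\|_{L^{p,a}}\approx\|\xi\|_{\ell^a}$, and likewise $\|g_\eta\|_{L^{q,b}}\approx\|\eta\|_{\ell^b}$.

Suppose that $|x|<2^l$, $n\ge0$, $2^n\theta\le1$ and $2^{l+n-1}<|y|\le2^{l+n}$. Then $|z|<2^{l+n+1}$ and $|w|<2^{l+1}$. Therefore, for all $\theta\in[0,1]$ and $l\in\Z$,
\begin{equation}\label{test}
\I(f_\xi,g_\eta)(x)\gtrsim2^{-ld/r}\,\eta_l\sum_{n\ge0,\ 2^n\theta\le1}2^{n\beta}\xi_{l+n}\qquad\text{if }|x|<2^l.
\end{equation}

\subsection{Proof of Theorem \ref{hardy}}
Taking $\eta=\chi_{\{0\}}$ in \eqref{test} gives $\mathcal N(\mu)\gtrsim H_{p,s}(\mu)$, and \eqref{sym} then gives $\mathcal N(\mu)\gtrsim H_{q,s}(\tilde\mu)$.

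For the upper bound it suffices, by \eqref{sym}, to control the contribution of $\theta\in[0,1/2]$ by $H=H_{p,s}(\mu)$. We restrict $\mu$ to this interval and normalize $\|f\|_{L^p}=\|g\|_{L^q}=1$.

We choose $1<p_0<p$ and $1<q_0<q$ in Lemma \ref{young} as follows. If $1/p+1/q<1$, we arrange that $t=\infty$. Otherwise $0\le1/p+1/q-1<\min\{1/r,1/s\}$, and we take $p_0,q_0$ so close to $p,q$ that $\max\{r,s\}<t<\infty$. By Lemma \ref{young}, combined in the second case with Lemma \ref{average}, it is enough to prove that
\begin{equation}\label{model}
\big\|\,\|\Sigma^\theta\|_{L^s(\mu)}\big\|_{L^r}\lesssim H,\qquad\text{where}\quad\Sigma^\theta=\sum_j2^{j\alpha}F_jG_j^\theta.
\end{equation}

We argue pointwise, in the manner of Hedberg \cite{H}. The function
\[
W=(Mf^{p_0})^{p/p_0}+(Mg^{q_0})^{q/q_0}
\]
is positive and satisfies $\|W\|_{L^1}\lesssim1$. Fix $x$ with $g(x)^q\le W(x)<\infty$, and choose $m\in\Z$ with $2^{-md}\approx W(x)$. Put $\xi_j=\|f\|_{L^p(U_j(x))}$. The annuli have bounded overlap, so $\|\xi\|_{\ell^p}\lesssim1$. The definition of $W$ and H\"older's inequality give
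\[
F_{m+n}(x)\lesssim2^{-md/p}\min\{1,2^{-nd/p}\xi_{m+n}\},\qquad
G_{m+n}^\theta(x)\lesssim2^{-md/q}\min\{1,(2^n\theta)^{-d/q}\}.
\]
Consequently,
\[
2^{md/r}\,\Sigma^\theta(x)\lesssim\sum_{n<0}2^{n\alpha}+\sum_{n\ge0,\ 2^n\theta\le1}2^{n\beta}\xi_{m+n}+\sum_{2^n\theta>1}2^{n\beta}(2^n\theta)^{-d/q}\xi_{m+n}.
\]
The first two sums have $L^s(\mu)$ norm $\lesssim H$. The third is empty if $\theta=0$. If $\theta>0$, let $k=k(\theta)$ be the largest integer with $2^k\theta\le1$. Since $\beta-d/q=-d/r$, the third sum is comparable to
\[
\sum_{i\ge1}2^{-id/r}\,2^{k\beta}\xi_{m+i+k}.
\]
Now $2^{k\beta}\xi_{m+i+k}$ is one term of the sum in \eqref{defH} for the sequence $(\xi_{m+i+n})_{n\ge0}$, so its $L^s(\mu)$ norm is $\lesssim H$. Thus $\|\Sigma^\theta(x)\|_{L^s(\mu)}\lesssim H\,W(x)^{1/r}$ almost everywhere, and \eqref{model} follows.\qed

\section{The critical exponent}\label{s:critical}

When $1/p+1/q=1+1/s$, the preceding argument forces $p_0=p$ and $q_0=q$, and $W$ is no longer integrable. We replace it by two observations. If $d\ge2$, a given scale contributes little where $f$ or $g$ is concentrated. On the other hand, a function can be spread out on only a limited number of cubes.

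\subsection{A gain for concentrated functions}

\begin{lemma}\label{gain}
Let $1<p,q<\infty$, $1/s=1/p+1/q-1\ge0$ and $1<t<q$. Let $\mu$ be a measure on $[0,1/2]$ of mass at most one. Suppose that $f$ and $g$ are supported in cubes $P$ and $P'$ with side lengths $\eps2^j$ and $\delta2^j$, where $0<\eps,\delta\le1$. Then
\[
2^{j\alpha}\big\|\,\|A_j^\theta(f,g)\|_{L^s(\mu)}\big\|_{L^t}\lesssim2^{jd(\frac1t-\frac1r)}\,\eps^{\frac{d-1}{p'}}\,\delta^{(d-1)(\frac1t-\frac1q)}\,\|f\|_{L^p}\|g\|_{L^q}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $j=0$ and $\|f\|_{L^p}=\|g\|_{L^q}=1$. We may also assume that $\operatorname{dist}(P,P')\le1$, since otherwise $h=\|A_0^\theta(f,g)\|_{L^s(\mu)}$ vanishes. As in the classical proof of Young's inequality, H\"older's inequality with exponents $s,q',p'$ gives
\begin{equation}\label{three}
A_0^\theta(f,g)\le A_0^\theta(f^p,g^q)^{1/s}\,A_0^\theta(f^p,\chi_{P'})^{1/q'}\,A_0^\theta(\chi_P,g^q)^{1/p'},
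\end{equation}
where the first factor is absent if $s=\infty$. We consider the three factors in turn.

First, $V=\int A_0^\theta(f^p,g^q)\,\rd\mu(\theta)$ satisfies $\|V\|_{L^1}\le1$, by the change of variables $(x,y)\mapsto(z,w)$.

Second, if $w\in P'$, then $x$ lies in the convex hull $K(z)$ of $\{z\}\cup P'$. For $z\in P$ we have $|K(z)|\lesssim\delta^{d-1}$. Changing variables from $y$ to $z$, we obtain for all $\theta\le1/2$
\[
A_0^\theta(f^p,\chi_{P'})(x)\le\Phi(x):=2^d\int_Pf(z)^p\chi_{K(z)}(x)\,\rd z,
\]
with $\|\Phi\|_{L^\infty}\le2^d$ and $\|\Phi\|_{L^1}\lesssim\delta^{d-1}$.

Third, $w=x+\lambda(x-z)$ with $\lambda=\theta/(1-\theta)\in[0,1]$. Let $z_0$ be the center of $P$, and put
\[
B_{x,\lambda}=B\big(x+\lambda(x-z_0),\sqrt d\,\lambda\eps\big),\qquad
\mathcal M(x)=\sup_{0<\lambda\le1}\frac1{|B_{x,\lambda}|}\int_{B_{x,\lambda}}g^q .
\]
Then, for all $\theta\le1/2$,
\[
A_0^\theta(\chi_P,g^q)(x)\le2^d\int_Pg(x+\lambda(x-z))^q\,\rd z\lesssim\Psi(x):=\eps^d\big(g(x)^q+\mathcal M(x)\big).
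\]
We claim that $\|\Psi\|_{L^{1,\infty}}\lesssim\eps^{d-1}$. Let $\tau>0$. For each $x$ with $\mathcal M(x)>\tau$, choose a ball $B_{x,\lambda}=B(v,R)$ on which the mean of $g^q$ exceeds $\tau$. This ball meets $P'$, so $|v-z_0|\lesssim1$. By Vitali's lemma there are disjoint balls $B(v_i,R_i)$ among those chosen, such that every chosen ball $B(v,R)$ meets one of them with $R\le2R_i$. For this $i$ we have $|v-v_i|\le3R_i$ and $\lambda\le2R_i/\eps$. Since $x=(v+\lambda z_0)/(1+\lambda)$, the point $x$ is within $3R_i$ of
\[
v_i+\frac\lambda{1+\lambda}(z_0-v_i).
\]
Hence $x$ lies in a tube that depends only on $i$, with radius $3R_i$ and length $\lesssim R_i/\eps$. It follows that $|\{\mathcal M>\tau\}|\lesssim\eps^{-1}\sum_iR_i^d\lesssim(\eps\tau)^{-1}$, which proves the claim.

By \eqref{three}, $h\lesssim V^{1/s}\Phi^{1/q'}\Psi^{1/p'}$. Since $1/s+1/p'=1/q$, we conclude that
\[
h^*(3\tau)\lesssim V^*(\tau)^{1/s}\,\Phi^*(\tau)^{1/q'}\,\Psi^*(\tau)^{1/p'}\lesssim\eps^{\frac{d-1}{p'}}\,\tau^{-1/q}\min\{1,\delta^{d-1}/\tau\}^{1/q'}.
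\]
As $1<t<q$, taking the $L^t(\rd\tau)$ norm gives the lemma.
\end{proof}

\subsection{A packing estimate}
We use a heavy-path decomposition of the dyadic tree, an idea familiar from \cite{ST}. Let $f\in L^p$. For each dyadic cube $Q$, choose a child $Q^{(1)}$ on which the integral of $f^p$ is largest. Put $Q^{(0)}=Q$ and $Q^{(n+1)}=(Q^{(n)})^{(1)}$. The sets $Q^{(n)}\setminus Q^{(n+1)}$, $n\ge0$, partition $Q$ up to at most one point. For $\nu>0$ define
\[
\Gamma_Q(f)=\sum_{n\ge0}2^{-n\nu}\|f\|_{L^p(Q^{(n)}\setminus Q^{(n+1)})}.
\]

\begin{lemma}\label{packing}
For every $\kappa>1$ we have $\|(\Gamma_Q(f))_Q\|_{\ell^{\kappa p}}\lesssim\|f\|_{L^p}$, where $Q$ ranges over all dyadic cubes.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^p}=1$ and $m_Q=\int_{Q\setminus Q^{(1)}}f^p\le1$. Fix $\tau>0$, and call a cube heavy if the integral of $f^p$ over it exceeds $2^{-d}\tau$. If $m_Q>\tau$, then $Q$ has at least two heavy children.

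List any finite family of cubes with $m_Q>\tau$ in order of nonincreasing size. Going through the list, we maintain a disjoint collection of heavy cubes, each a child of a cube already visited. When we reach $Q$, a member of the collection that meets $Q$ is a child of a cube strictly containing $Q$, and therefore contains $Q$. We discard this member, if there is one, and add two heavy children of $Q$. The collection stays disjoint and grows at each step. Hence
\[
\#\{Q:m_Q>\tau\}\le2^d/\tau,
\]
and so $\sum_Qm_Q^\kappa\lesssim1$. Finally, $\Gamma_Q(f)=\sum_n2^{-n\nu}m_{Q^{(n)}}^{1/p}$ and each map $Q\mapsto Q^{(n)}$ is injective, so Minkowski's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}
\emph{Sufficiency.} Let $p,q<d/\alpha$. Then $\beta<0$, and $H_{p,s}(\mu)\lesssim1$ by H\"older's inequality; similarly $H_{q,s}(\tilde\mu)\lesssim1$. By Theorem \ref{hardy}, it remains to consider $d\ge2$ and $1/p+1/q=1+1/s$. By \eqref{sym} we may restrict $\mu$ to $[0,1/2]$. Let $\|f\|_{L^p}=\|g\|_{L^q}=1$.

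Since $p<d/\alpha$, we have $r<q$. Fix $t$ with $\max\{1,r\}<t<q$, and put
\[
\nu=(d-1)\min\{1/p',\,1/t-1/q\}>0.
\]
For a dyadic cube $Q$ of side $\ell(Q)=2^j$, let $h_Q=2^{j\alpha}\|A_j^\theta(f\chi_Q,g)\|_{L^s(\mu)}$. Then
\[
\|\I(f,g)\|_{L^s(\mu)}\lesssim\sum_Qh_Q .
\]
The function $h_Q$ is supported in $3Q$, and it involves $g$ only on the $3^d$ dyadic cubes $Q'\subset3Q$ of side $2^j$. Split $f\chi_Q$ along the sets $Q^{(n)}\setminus Q^{(n+1)}$. Split each $g\chi_{Q'}$ in the same way, and define $\Gamma_{Q'}(g)$, using $g$ and $q$ in place of $f$ and $p$. Applying Lemma \ref{gain} to each pair of pieces, we get
\[
\|h_Q\|_{L^t}\lesssim|Q|^{\frac1t-\frac1r}\Lambda_Q,\qquad\text{where}\quad\Lambda_Q=\Gamma_Q(f)\sum_{Q'}\Gamma_{Q'}(g).
\]
In particular, $\langle h_Q\rangle_{t,\ell(Q)}\lesssim\Lambda_Q|Q|^{-1/r}\chi_{5Q}$. Lemma \ref{average}, used with a Dirac mass and inner exponent $1$, yields
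\begin{equation}\label{sumQ}
\Big\|\sum_Qh_Q\Big\|_{L^r}\lesssim\Big\|\sum_Q\Lambda_Q|Q|^{-1/r}\chi_{5Q}\Big\|_{L^r}.
\end{equation}

By \eqref{scaling} there is $\kappa>1$ such that $1/r_0:=(1/p+1/q)/\kappa>1/r$. Lemma \ref{packing} and H\"older's inequality give $\sum_Q\Lambda_Q^{r_0}\lesssim1$. Thus $W=\sum_Q\Lambda_Q^{r_0}|Q|^{-1}\chi_{5Q}$ satisfies $\|W\|_{L^1}\lesssim1$, and $\Lambda_Q\lesssim\min\{1,(|Q|W(x))^{1/r_0}\}$ whenever $x\in5Q$. Therefore
\[
\sum_Q\Lambda_Q|Q|^{-1/r}\chi_{5Q}(x)\lesssim\sum_{j\in\Z}2^{-jd/r}\min\big\{1,(2^{jd}W(x))^{1/r_0}\big\}\lesssim W(x)^{1/r}.
\]
Together with \eqref{sumQ}, this proves that $\mathcal N(\mu)\lesssim1$.

\smallskip
\emph{Necessity.} For Dirac masses, $\mathcal N$ does not depend on $s$. By Theorem \ref{hardy} and \eqref{H1}, it is bounded over all Dirac masses only if $p,q<d/\alpha$. Assume this, and let $\mu$ be Lebesgue measure.

For small $\delta>0$, let $f$ be the characteristic function of $[-\delta,\delta]\times[-2,2]^{d-1}$, and let $g=f(\cdot-e_1)$. Suppose that
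\[
x\in[\tfrac13,\tfrac23]\times[-1,1]^{d-1},\qquad|\theta-1+x_1|<\tfrac\delta2,\qquad y\in[1-\tfrac\delta2,1+\tfrac\delta2]\times[-1,1]^{d-1}.
\]
Then $f(z)g(w)=1$, so $\I(f,g)(x)\gtrsim\delta$ for these $x$ and $\theta$. Hence $\delta^{1+1/s}\lesssim\mathcal N(\mu)\,\delta^{1/p+1/q}$, and $\mathcal N(\mu)<\infty$ forces $1/p+1/q\le1+1/s$.

Finally, let $d=1$ and $1/p+1/q=1+1/s$. Take $f=\chi_{[-1,1]}$ and $g=\sum_{n=3}^{L+2}f(\cdot-2^n)$. If $3\le n\le L+2$ and
\[
2^{n-2}<x\le2^{n-1},\qquad|\theta-1+2^{-n}x|<2^{-n-1},\qquad|y-2^n|<\tfrac12,
\]
then again $f(z)g(w)=1$. On this interval of $x$ we thus have
\[
\|\I(f,g)(x)\|_{L^s(\mu)}\gtrsim2^{n(\alpha-1-1/s)}=2^{-n/r}.
\]
So $L^{1/r}\lesssim\mathcal N(\mu)L^{1/q}$ for all $L$. Since $r<q$, we get $\mathcal N(\mu)=\infty$.\qed

\section{Lorentz estimates}\label{s:lorentz}

\subsection{Endpoint estimates}
The improvement at $L^1\times L^1$ comes from a weighted $L^1$ bound.

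\begin{lemma}\label{corner}
For $0\le\theta\le1$ and nonzero $f,g\in L^1$,
\[
\int_{\R^d}\I(f,g)\,(Mf)^{\frac\alpha d-1}\,\rd x\lesssim\|f\|_{L^1}^{\alpha/d}\|g\|_{L^1}
\qquad\text{and}\qquad
\|\I(f,g)\|_{L^{\frac d{2d-\alpha},1}}\lesssim\|f\|_{L^1}\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{L^1}=\|g\|_{L^1}=1$, and put $h=\I(f,g)(Mf)^{\alpha/d-1}$ and $m_w(R)=\int_{B(w,R)}f$. Since $x$ lies on the segment from $z$ to $w$, we have $B(w,|z-w|)\subset B(x,2|z-w|)$. Hence $Mf(x)\gtrsim|z-w|^{-d}m_w(|z-w|)$. The powers of $|z-w|$ cancel, and
\[
\|h\|_{L^1}\lesssim\int_{\R^d}g(w)\int_{\R^d}f(z)\,m_w(|z-w|)^{\frac\alpha d-1}\,\rd z\,\rd w.
\]
Because $m_w$ is continuous, $m_w(|z-w|)$ is uniformly distributed on $[0,1]$ under the probability measure $f(z)\,\rd z$. So the inner integral equals $d/\alpha$, which proves the first estimate.

By the weak type $(1,1)$ of $M$, we have $\I(f,g)^*(2\tau)\lesssim h^*(\tau)\,\tau^{\alpha/d-1}$. Multiplying by $\tau^{1-\alpha/d}$ and integrating in $\tau$ gives the second estimate.
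\end{proof}

The Riesz potential $I_\alpha f=f*|\cdot|^{\alpha-d}$ maps $L^1$ to $L^{d/(d-\alpha),\infty}$ and $L^{d/\alpha,1}$ to $L^\infty$. Moreover,
\[
\|\I(f,g)\|_{L^1}=\int_{\R^d}g\,I_\alpha f\,\rd x,\qquad\I(f,1)=(1-\theta)^{-\alpha}I_\alpha f,\qquad\I(1,g)=\theta^{-\alpha}I_\alpha g.
\]
For $0<\theta\le1/2$ it follows that
\begin{align}
\|\I(f,g)\|_{L^{d/(d-\alpha),\infty}}&\lesssim\|f\|_{L^1}\|g\|_{L^\infty},\label{e1}\\
\|\I(f,g)\|_{L^{d/(d-\alpha),\infty}}&\lesssim\theta^{-\alpha}\|f\|_{L^\infty}\|g\|_{L^1},\label{e2}\\
\|\I(f,g)\|_{L^q}&\lesssim\|f\|_{L^{d/\alpha,1}}\|g\|_{L^q},\qquad1\le q\le\infty,\label{e3}
\end{align}
where \eqref{e3} is obtained by interpolation between $q=1$ and $q=\infty$.

\subsection{Marcinkiewicz interpolation}
We quote two results; see \cite[Section 5.3]{BL} for the first, and \cite{GLLZ} or \cite[Theorem 7.2.2]{GM} for the second. They will be applied to positive operators, so estimates for simple functions extend by monotone convergence.

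\begin{proposition}\label{interp}
Let $0<a,b,c\le\infty$, and let $\vartheta_i$ be positive numbers with sum one.

{\rm(i)} Let a linear operator map $L^{p_i,1}$ to $L^{r_i,\infty}$ with norm $B_i$ for $i=1,2$, where $p_1\ne p_2$, $r_1\ne r_2$, and $L^{\infty,1}$ means $L^\infty$. If $(1/p,1/r)=\sum\vartheta_i(1/p_i,1/r_i)$, then it maps $L^{p,a}$ to $L^{r,a}$ with norm $\lesssim\prod B_i^{\vartheta_i}$.

{\rm(ii)} Let a bilinear operator be of restricted weak type $(p_i,q_i,r_i)$ with constant $B_i$ for $i=1,2,3$. Assume that the triples satisfy \eqref{scaling} and that the points $(1/p_i,1/q_i)$ are not collinear. If $(1/p,1/q)=\sum\vartheta_i(1/p_i,1/q_i)$ and $1/c\le1/a+1/b$, then on simple functions it maps $L^{p,a}\times L^{q,b}$ to $L^{r,c}$ with norm $\lesssim\prod B_i^{\vartheta_i}$.
\end{proposition}

\subsection{Proof of Theorem \ref{lorentz}}
\emph{Step 1: necessity and lower bounds.} Let $0<\theta<1$ and $k=\lfloor\log_2(1/\theta)\rfloor$. By \eqref{test},
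\[
\|\I(f_\xi,g_\eta)\|_{L^{r,c}}\gtrsim\Big\|\Big(\eta_l\sum_{n=0}^k2^{n\beta}\xi_{l+n}\Big)_l\Big\|_{\ell^c}.
\]
The choice $\xi=\eta=\chi_{[1,L]}$ with $L\to\infty$ shows that $1/c\le1/a+1/b$ is necessary. The choices $\eta=\chi_{\{0\}}$ and $\xi=\chi_{\{0\}}$ or $\chi_{\{k\}}$ show that the norm is $\gtrsim\max\{1,\theta^{-\beta}\}$. If $\beta=0$, take $\xi=\chi_{[0,L]}$ and $\eta=\chi_{[-L',0]}$ with $L,L'\in\{0,\lfloor k/2\rfloor\}$. The norm is then
\[
\gtrsim(L+1)^{1-1/a}(L'+1)^{1/c-1/b},
\]
and the best of the four choices gives the lower bound in \eqref{rate}.

Now let $p=1$. We use the formula
\[
\I(f,g)(x)=(1-\theta)^{-\alpha}\int_{\R^d}f(z)\,g\Big(\frac{x-\theta z}{1-\theta}\Big)|x-z|^{\alpha-d}\,\rd z.
\]
Take $f$ of integral one, supported in $B(0,(1-\theta)2^l)$ for every $l$ with $\eta_l\ne0$. On each of these balls $\I(f,g_\eta)\gtrsim\eta_l2^{-ld/r}$. Boundedness therefore implies $\|\eta\|_{\ell^c}\le C_\theta\|\eta\|_{\ell^b}$, that is, $c\ge b$. The condition for $q=1$ follows from \eqref{sym}.

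For the rest of the proof we assume \eqref{indices} and, by symmetry, $0<\theta\le1/2$.

\smallskip
\emph{Step 2: upper bounds for $p\ne d/\alpha$.} The case $p=q=1$ is Lemma \ref{corner}. If $p=1<q$, fix $f$ and apply Proposition \ref{interp}(i) to Lemma \ref{corner} and \eqref{e1}.

If $q=1<p$, fix $g$. For $p<d/\alpha$, interpolate between Lemma \ref{corner} and \eqref{e3}. For $p>d/\alpha$, interpolate between \eqref{e3} and \eqref{e2}. The weight of \eqref{e2} is $1-d/(\alpha p)$, so the resulting constant is $\lesssim\theta^{-\beta}$.

If $p,q>1$, Theorem \ref{hardy} and \eqref{H1} for a Dirac mass give
\begin{equation}\label{leb}
\|\I\|_{L^p\times L^q\to L^r}\lesssim\theta^{-(\alpha-d/p)_+}.
\end{equation}
Apply Proposition \ref{interp}(ii) to a small triangle around $(1/p,1/q)$ that avoids the line $1/p=\alpha/d$. The exponent in \eqref{leb} is an affine function of $1/p$ on this triangle, so we obtain the upper bound in \eqref{rate}.

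\smallskip
\emph{Step 3: the case $p=d/\alpha$, $q>1$.} Here $r=q$. Put $N=\lceil d\log_2(1/\theta)\rceil$, and write $f=\sum_if_i$ with
\[
f_i=f\chi_{\{f^*(2^{i+1})<f\le f^*(2^i)\}},\qquad\xi_i=2^{i/p}f^*(2^i).
\]
Then $f_i\le2^{-i/p}\xi_i$, $|\{f_i\ne0\}|\le2^{i+1}$ and $\|\xi\|_{\ell^a}\approx\|f\|_{L^{p,a}}$. Define $g_l$ and $\eta_l=2^{l/q}g^*(2^l)$ likewise.

For $\sigma,\sigma'\in\{-\eps,0,\eps\}$ set
\[
\frac1{\tilde p}=\frac1p+\sigma,\qquad\frac1{\tilde q}=\frac1q+\sigma',\qquad\frac1{\tilde r}=\frac1q+\sigma+\sigma',
\]
where $\eps>0$ is so small that these numbers lie in $(0,1)$. By \eqref{leb} if $\sigma\ne0$, and by \eqref{e3} if $\sigma=0$,
\[
\|\I(f_i,g_l)\|_{L^{\tilde r}}\lesssim2^{N\sigma_-}\,2^{i\sigma}\xi_i\,2^{l\sigma'}\eta_l.
\]
The function $h^{**}(\tau)=\tau^{-1}\int_0^\tau h^*$ is countably subadditive in $h$ and satisfies $h^*(\tau)\le h^{**}(\tau)\le\tau^{-1/\tilde r}\|h\|_{L^{\tilde r}}$. Choosing the best $\sigma$ and $\sigma'$ for each $i,l,m$, we get
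\[
2^{m/q}\,\I(f,g)^*(2^m)\lesssim X_mY_m,\qquad X_m=\sum_{n\in\Z}\omega_n\xi_{m+n},\quad Y_m=\sum_{n\in\Z}2^{-\eps|n|}\eta_{m+n},
\]
where $\omega_n=2^{-\eps\operatorname{dist}(n,[0,N])}$. Note that $\|\omega\|_{\ell^t}\approx N^{1/t}$ for every $0<t\le\infty$, and that $\|Y\|_{\ell^b}\lesssim\|\eta\|_{\ell^b}$.

Let $1/e=(1/c-1/b)_+$, so that $e\ge a$ by \eqref{indices}. If $a\ge1$, Young's inequality gives $\|X\|_{\ell^e}\lesssim N^{1+1/e-1/a}\|\xi\|_{\ell^a}$. If $a<1$, then
\[
\|X\|_{\ell^e}\le\|\omega\|_{\ell^e}\|\xi\|_{\ell^{\min\{1,e\}}}\lesssim N^{1/e}\|\xi\|_{\ell^a}.
\]
Since $\|XY\|_{\ell^c}\le\|X\|_{\ell^e}\|Y\|_{\ell^b}$, the upper bound in \eqref{rate} follows.

\smallskip
\emph{Step 4: the case $p=d/\alpha$, $q=1$.} Now $r=b=1$ and $c\ge a$. Let $\|g\|_{L^1}=1$ and $Tf=\I(f,g)$, and keep $N$, $f_i$, $\xi_i$ as in Step 3. Divide $\Z$ into the blocks $E_n=[nN,(n+1)N)$, and let $f^{(n)}=\sum_{i\in E_n\cup E_{n+1}}f_i$. For $m\in E_n$,
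\[
f\le\sum_{i<m}f_i+\sum_{i>m+N}f_i+f^{(n)}.
\]
To the two sums we apply the bounds $T:L^{\tilde p}\to L^{\tilde r,\infty}$ of Step 2, with $1/\tilde p=1/p+\eps$ and $1/\tilde p=1/p-\eps$ respectively, for a small $\eps>0$. This gives
\[
2^m(Tf)^*(3\cdot2^m)\lesssim\sum_{i<m}2^{-\eps(m-i)}\xi_i+\sum_{i>m+N}2^{-\eps(i-m-N)}\xi_i+Z_m,\qquad Z_m=2^m(Tf^{(n)})^*(2^m).
\]
As sequences in $m$, the first two terms have $\ell^c$ norm $\lesssim\|\xi\|_{\ell^c}\le\|\xi\|_{\ell^a}$. By \eqref{e3},
\[
\sum_{m\in E_n}Z_m\lesssim\|Tf^{(n)}\|_{L^1}\lesssim\sum_{i\in E_n\cup E_{n+1}}\xi_i.
\]
Using H\"older's inequality on both sides, we find
\[
\|Z\|_{\ell^c(E_n)}\lesssim N^{(\frac1c-1)_++(1-\frac1a)_+}\,\|\xi\|_{\ell^a(E_n\cup E_{n+1})}.
\]
Taking the $\ell^c$ norm in $n$ and using $c\ge a$ completes the proof.\qed

\end{document}
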